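\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}{Claim}
\newtheorem*{THMFOUR}{Theorem~\ref{thm:four}}
\newtheorem*{CORLINE}{Corollary~\ref{cor:line}}
\newtheorem*{THMJOIN}{Theorem~\ref{thm:sparse}}
\newtheorem*{CORCONN}{Corollary~\ref{cor:conn}}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand\abs[1]{\lvert #1\rvert}

\begin{document}
\title[Strongly even-cycle decomposable graphs]{Strongly even-cycle decomposable line graphs and highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a graph \emph{strongly even-cycle decomposable} if each of its subdivisions of even size is an edge-disjoint union of cycles of even length. Huynh, King, Oum and Verdian-Rizi established this property for simple Eulerian joins of graphs with at least two vertices, with two exceptions. We establish it for two families that can be far sparser. The first consists of the line graphs of all $2$-connected cubic graphs. This proves a conjecture of Markstr\"om and answers a question of M\'a\v{c}ajov\'a and Maz\'ak. The second is defined by a sparse analogue of the join, and contains every Eulerian graph on $n$ vertices with connectivity at least $c\log n$, where $c$ is an absolute constant.
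\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
An \emph{even-cycle decomposition} of a graph is a partition of its edges into cycles of even length. Following Huynh, King, Oum and Verdian-Rizi~\cite{HKOV}, we call a graph \emph{strongly even-cycle decomposable} if each of its subdivisions with an even number of edges has such a decomposition. Our graphs are finite and loopless, parallel edges are allowed, and \emph{Eulerian} means that all degrees are even.

Apart from trivial cases, a strongly even-cycle decomposable graph has to be Eulerian and $2$-connected. These two conditions suffice for planar graphs (Seymour~\cite{Seymour}) and for graphs without a $K_5$-minor (Zhang~\cite{Zhang}), but they do not suffice for $K_5$. The results of~\cite{HKOV} reach graphs with large complete minors by means of substitutions, and culminate in the following theorem.

\begin{THM}[Huynh, King, Oum and Verdian-Rizi~\cite{HKOV}]\label{thm:HKOV}
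Suppose that a simple Eulerian graph is the join of two graphs, both with two or more vertices. Then it is strongly even-cycle decomposable, unless it is $K_5$ or arises from $K_5$ by subdividing one edge once.
\end{THM}

The proof relies on the many twins and $4$-cycles that a join provides. In this paper we give two sufficient conditions that require neither.

The first concerns line graphs. Markstr\"om~\cite{Markstrom} conjectured that the line graph of every $2$-connected cubic graph has an even-cycle decomposition. M\'a\v{c}ajov\'a and Maz\'ak~\cite{MM} derived this from the Petersen colouring conjecture, and asked whether these line graphs are even strongly even-cycle decomposable. Markstr\"om's conjecture is known for cubic graphs of oddness at most~$4$, see~\cite{Markstrom,LYC}. Liu, Wang, Cui and Yang~\cite{LWCY} answered the stronger question for cubic graphs in which deleting the vertices of some cycle leaves a disjoint union of paths. For recent computational work, see Diko and Maz\'ak~\cite{DM}. We settle both problems through a more general statement.

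\begin{THMFOUR}
Let $G$ be a $2$-connected $4$-regular graph whose edges can be partitioned into cycles of length at most $3$. Then $G$ is strongly even-cycle decomposable.
\end{THMFOUR}

\begin{CORLINE}
The line graph of every $2$-connected cubic graph is strongly even-cycle decomposable. In particular, it has an even-cycle decomposition.
\end{CORLINE}

The length $3$ is best possible, because $K_5$ is the edge-disjoint union of two triangles and a $4$-cycle. Our proof uses the cycle double cover theorem, proved in 2026; expositions are given by Geelen~\cite{Geelen} and Oum~\cite{Oum}.

\begin{THM}[OpenAI~\cite{OpenAI}]\label{thm:cdc}
Every bridgeless graph has a list of cycles such that each edge lies in exactly two members of the list.
\end{THM}

A tool of this strength is unavoidable, since Theorem~\ref{thm:four} in turn implies Theorem~\ref{thm:cdc}. We explain this at the end of Section~\ref{sec:line}.

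Our second condition replaces the complete bipartite graph in a join by a bounded number of edges at each vertex.

\begin{THMJOIN}
Let $G$ be an Eulerian graph and let $(V_1,V_2,V_3)$ be a partition of $V(G)$ into non-empty sets. Suppose that, for each $i$, the graph $G[V_i]$ is $104$-edge-connected and every vertex outside $V_i$ has at least $104$ edges to $V_i$. Then $G$ is strongly even-cycle decomposable.
\end{THMJOIN}

A join of two graphs with at least $312$ vertices each has such a partition: split both sides evenly into three. Thus Theorem~\ref{thm:sparse} extends Theorem~\ref{thm:HKOV} for these joins, although it does not recover the joins with a small side. It also yields a condition involving connectivity alone.

\begin{CORCONN}
There is a constant $c$ such that every Eulerian graph with $n\ge 2$ vertices and connectivity at least $c\log n$ is strongly even-cycle decomposable.
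\end{CORCONN}

We know of no earlier sublinear bound. Connectivity $4$ is not enough even if $K_5$ is excluded, as Rizzi~\cite{Rizzi} showed. We have not been able to decide whether some constant connectivity suffices.

Section~\ref{sec:sign} collects what we need about signed graphs. Section~\ref{sec:cubic} finds a special cycle in every $3$-edge-connected cubic graph, and Section~\ref{sec:line} uses it to prove Theorem~\ref{thm:four} and Corollary~\ref{cor:line}. Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse}, and Corollary~\ref{cor:conn} is deduced in Section~\ref{sec:conn}.

\section{Signed graphs}\label{sec:sign}
As in~\cite{HKOV}, we record a subdivision by the parities of its paths. A \emph{signed graph} $(G,\Sigma)$ is a graph $G$ with a set $\Sigma\subseteq E(G)$. From now on, an edge, path or cycle is \emph{odd} if it has an odd number of edges in $\Sigma$, and \emph{even} otherwise. A signed graph is \emph{decomposable} if its edges can be partitioned into even cycles. A graph $G$ is strongly even-cycle decomposable precisely when $(G,\Sigma)$ is decomposable for all $\Sigma$ of even size. This property is inherited by subdivisions.

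Write $\delta(X)$ for the set of edges with exactly one end in a vertex set $X$. \emph{Re-signing at $X$} replaces $\Sigma$ by $\Sigma\mathbin{\triangle}\delta(X)$. It changes the parity of no cycle, and in an Eulerian graph it preserves the parity of $\abs\Sigma$. A signed graph is \emph{balanced} if all its cycles are even, or equivalently if it can be re-signed to have no odd edges. Every balanced Eulerian signed graph is decomposable.

We shall use the standard fact that, for every set $X$ of evenly many vertices in a connected graph, some set of edges has odd degree exactly at the vertices of $X$. The next lemma applies this fact in the manner of~\cite[Section~4]{HOV}.

\begin{LEM}\label{lem:route}
Let $T_1$ and $T_2$ be vertex-disjoint trees in a signed graph, with all their edges even. Let $F$ be a set of edges between $V(T_1)$ and $V(T_2)$, all of the same parity, with $\abs F$ even. Then there is a set $J\subseteq E(T_1)\cup E(T_2)$ such that $F\cup J$ can be partitioned into even cycles.
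\end{LEM}
\begin{proof}
Each $T_i$ contains an even number of vertices of odd degree in $F$. Hence we can choose $J$ so that $F\cup J$ is Eulerian. Every cycle in $F\cup J$ has an even number of edges in $F$, and so is even.
\end{proof}

\begin{LEM}\label{lem:trees}
A $4t$-edge-connected signed graph can be re-signed so that it has $t$ edge-disjoint spanning trees consisting of even edges.
\end{LEM}
\begin{proof}
We use the familiar maximum cut argument. Re-sign so as to minimize the number of odd edges. At least half of the edges of each cut are then even, so the even edges form a $2t$-edge-connected spanning subgraph. Such a graph has $t$ edge-disjoint spanning trees by the theorem of Nash-Williams~\cite{NW} and Tutte~\cite{Tutte}.
\end{proof}

\begin{LEM}\label{lem:three}
Let $(Q,\Sigma)$ be an Eulerian signed graph on three pairwise adjacent vertices, with $\abs\Sigma$ even. Then $E(Q)$ can be partitioned into even $2$-cycles and at most two even triangles.
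\end{LEM}
\begin{proof}
The three edge multiplicities have the same parity. Whenever there are three parallel edges, remove two of them that form an even $2$-cycle. In the end the multiplicities are all $1$ or all $2$. In the first case an even triangle remains. In the second case we are done if all three $2$-cycles are even. Otherwise, split the six edges into two triangles. These have the same parity, and exchanging the edges of an odd $2$-cycle between them changes the parity of both.
\end{proof}

\section{Cubic graphs}\label{sec:cubic}
In this section a graph with one vertex counts as $2$-edge-connected.

\begin{LEM}\label{lem:rest}
Let $H$ be a $3$-edge-connected cubic graph with at least four vertices. Then there is a non-empty set $B\subseteq V(H)$ such that $H[B]$ is $2$-edge-connected and $H-B$ is a cycle or is isomorphic to $K_{2,3}$.
\end{LEM}
\begin{proof}
Note that $H$ is simple. Choose a maximal non-empty set $B$ such that $H[B]$ is $2$-edge-connected and $D:=H-B$ contains a cycle. Such a set exists, since deleting one vertex from $H$ leaves at least as many edges as vertices. Adding an ear preserves $2$-edge-connectivity, so the maximality of $B$ gives the following.
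\begin{itemize}
\item[$(*)$] If a path $P$ in $D$, possibly a single vertex, joins the ends in $D$ of two distinct edges of $\delta(B)$, then $D-V(P)$ has no cycle.
\end{itemize}

Suppose that $D$ is not $2$-edge-connected. Contracting its maximal $2$-edge-connected subgraphs gives a forest with at least two vertices. Hence two of these subgraphs have at most one edge each to the rest of $D$. One of the two, say $D'$, is disjoint from some cycle of $D$. As $H$ is $3$-edge-connected, at least two edges join $D'$ to $B$, and a path in $D'$ between their ends contradicts $(*)$.

So $D$ is $2$-edge-connected. Having maximum degree at most $3$, it is $2$-connected. Call its vertices of degree $2$ \emph{terminals}. Each has one edge to $B$, and there are at least three terminals because $\abs{\delta(B)}\ge3$. Let $N$ be the number of non-terminals of $D$. If $N=0$, then $D$ is a cycle, so assume that $N>0$.

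We claim that every path $P$ in $D$ between distinct terminals contains at least $N/2$ non-terminals. Suppose that it contains $p$ of them. The claim is clear if $V(P)=V(D)$. Otherwise $D-V(P)$ is a non-empty forest by $(*)$. We have $\abs{E(D)}-\abs{V(D)}=N/2$, and at most $\abs{V(P)}+p+1$ edges of $D$ meet $V(P)$. Therefore $N/2-p-1\le-1$, which proves the claim.

Let $t_1,t_2,t_3$ be distinct terminals, and let $Z$ be a cycle of $D$ through $t_1$ and $t_2$. By the claim, each of the two $t_1$-$t_2$ paths in $Z$ contains exactly $N/2$ non-terminals, and there are no non-terminals outside $Z$. The claim also shows that $t_3$ lies on neither path. Take a shortest path in $D$ from $t_3$ to $Z$, with end $x\in V(Z)$. Extend it to $t_1$ and to $t_2$ along the $t_1$-$t_2$ path of $Z$ that contains $x$. The two extensions contain $N/2+1$ non-terminals in total, where $x$ is counted twice. Thus $N/2+1\ge N$, and as $N$ is even, $N=2$.

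Now $D$ consists of three internally disjoint paths between its two non-terminals. By the claim no two terminals are adjacent. As there are at least three terminals, $D$ is isomorphic to $K_{2,3}$.
\end{proof}

\begin{LEM}\label{lem:cycle}
Let $H$ be a $3$-edge-connected cubic graph with at least four vertices. Then $H$ has an induced cycle $C$ and distinct edges $e_1,e_2,e_3\in\delta(V(C))$ with the following property. For $j\in\{2,3\}$, the graph $H_j$ obtained by deleting $\delta(V(C))\setminus\{e_1,\dots,e_j\}$ and contracting $C$ to a vertex is $2$-edge-connected.
\end{LEM}
\begin{proof}
Take $B$ from Lemma~\ref{lem:rest}. If $H-B$ is a cycle, let $C$ be this cycle and choose any three edges of $\delta(V(C))$. Otherwise $H-B$ is a copy of $K_{2,3}$ with parts $\{x,y\}$ and $\{t_1,t_2,t_3\}$. Let $C=xt_1yt_2$, let $e_1$ and $e_2$ be the edges joining $t_1$ and $t_3$, respectively, to $B$ and $x$, and let $e_3$ be the edge joining $t_2$ to $B$. In both cases $H_2$ arises from $H[B]$ by adding an ear, possibly closed, and $H_3$ arises from $H_2$ by adding an edge.
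\end{proof}

\section{Line graphs}\label{sec:line}
A \emph{frame} is a $2$-edge-connected graph with at least two vertices and maximum degree at most $3$. For a frame $H$, let $\Lambda(H)$ be the $4$-regular graph with vertex set $E(H)$ defined as follows. For each $v\in V(H)$, take a cycle $T_v$ whose vertices are the edges of $H$ at $v$. Thus $T_v$ is a $2$-cycle or a triangle, according to the degree of $v$. The graph $\Lambda(H)$ is the edge-disjoint union of these cycles. If $H$ is cubic, then $\Lambda(H)$ is its line graph.

We shall repeatedly use the following operation. Suppose that the two edges of a $2$-cycle $T$ lie in different members $X$ and $Y$ of a partition into cycles. \emph{Switching at $T$} exchanges these edges between $X$ and $Y$. The result is again a partition into cycles. The parities of $X$ and $Y$ both change if $T$ is odd, and neither changes if $T$ is even.

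\begin{THM}\label{thm:frame}
For every frame $H$, the graph $\Lambda(H)$ is strongly even-cycle decomposable.
\end{THM}
\begin{proof}
Let $H$ be a counterexample with as few edges as possible. Choose $\Sigma$ of even size such that $(\Lambda(H),\Sigma)$ is not decomposable. If $H$ has two vertices, then $\Lambda(H)$ consists of four parallel edges or is a doubled triangle. The first case is trivial, and the second is covered by Lemma~\ref{lem:three}. So $H$ has at least three vertices.

\begin{CLAIM}\label{cl:odd}
If $w$ has degree $2$ in $H$, then $T_w$ is odd.
\end{CLAIM}
\begin{subproof}
Suppose that $T_w$ is even. After re-signing, both its edges are even. The neighbours $a$ and $b$ of $w$ are distinct, since $H$ is $2$-edge-connected and has at least three vertices. Hence suppressing $w$ gives a smaller frame $H'$. The graph $\Lambda(H')$ arises from $\Lambda(H)$ by deleting the edges of $T_w$ and identifying its two vertices to a vertex $m$. With the inherited signs, it has a partition into even cycles.

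Two of these cycles pass through $m$. If each of them uses one edge of $T_a$ and one edge of $T_b$ at $m$, insert one edge of $T_w$ into each. Otherwise one uses two edges of $T_a$ at $m$ and the other uses two edges of $T_b$, and we add $T_w$ as a new cycle. Either way $(\Lambda(H),\Sigma)$ is decomposable, a contradiction.
\end{subproof}

Call an edge of $H$ \emph{bare} if both its ends have degree $3$. The proof of the next claim adapts the treatment of even $2$-separations in~\cite{HOV}.

\begin{CLAIM}\label{cl:cut}
If $e$ is bare, then $H\setminus e$ is a frame.
\end{CLAIM}
\begin{subproof}
Otherwise there is a partition $(A,B)$ of $V(H)$ with $\delta(A)=\{e,f\}$ for some edge $f$. Both $H[A]$ and $H[B]$ are connected. The end of $e$ in $A$ is not incident with $f$, as otherwise its third edge would be a bridge. So $H[A]$ has at least two edges, and likewise so does $H[B]$. Replacing either side by a single vertex of degree $2$, or by two adjacent vertices of degree $2$, therefore gives a smaller frame.

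Let $G_A=\bigcup_{v\in A}T_v$ and $G_B=\bigcup_{v\in B}T_v$. These graphs share only the vertices $e$ and $f$. They are not both decomposable, so assume that $G_A$ is not.

Add to $G_B$ a chain of one or two odd $2$-cycles leading from $e$ to $f$, choosing their number so that the total number of odd edges is even. The resulting graph is $\Lambda(H')$ for a smaller frame $H'$, and so it has a partition into even cycles. None of the added $2$-cycles is a member of this partition, so two members run along the whole chain. Hence $E(G_B)$ can be partitioned into even cycles and two $e$-$f$ paths $P_1$ and $P_2$.

Now add to $G_A$ two edges $p_1$ and $p_2$ between $e$ and $f$, where $p_i$ has the parity of $P_i$. The number of odd edges is even, so by minimality this graph also has a partition into even cycles. As $G_A$ is not decomposable, $p_1$ and $p_2$ lie in different members. Replacing each $p_i$ by $P_i$, and adding the even cycles found in $G_B$, shows that $(\Lambda(H),\Sigma)$ is decomposable, a contradiction.
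\end{subproof}

\begin{CLAIM}\label{cl:bare}
If $e=uv$ is bare, then $T_u$ is odd and no neighbour of $u$ has degree $2$.
\end{CLAIM}
\begin{subproof}
In $T_u$, replace the path of length $2$ with middle vertex $e$ by a single edge $\ell_u$ of the same parity, obtaining a $2$-cycle $T'_u$. Define $\ell_v$ and $T_v'$ in the same way. This turns $\Lambda(H)$ into $\Lambda(H\setminus e)$, which has a partition into even cycles by Claim~\ref{cl:cut} and minimality. If $\ell_u$ and $\ell_v$ lie in different members, then restoring the two paths gives a partition of $\Lambda(H)$ into even cycles. Hence, in every such partition, some member $X$ contains both $\ell_u$ and $\ell_v$.

Fix one such partition. The other edge of $T'_u$ lies in a member $Y\ne X$. If $T_u$ is even, then switching at $T'_u$ keeps all cycles even and separates $\ell_u$ from $\ell_v$. So $T_u$ is odd.

Suppose that $g=uw$ is an edge of $H$ and that $w$ has degree $2$. Then $w\neq v$, and $T_w$ is odd by Claim~\ref{cl:odd}. Both $X$ and $Y$ pass through the vertex $g$, and the four edges at $g$ are those of $T'_u$ and $T_w$. Hence each of $X$ and $Y$ contains one edge of $T_w$. Switching at both $T'_u$ and $T_w$ keeps all cycles even and separates $\ell_u$ from $\ell_v$, a contradiction.
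\end{subproof}

By Claim~\ref{cl:bare}, every edge that shares an end with a bare edge is bare. Since $H$ is connected, two cases remain.

\medskip\noindent
\textbf{Case 1.} No edge is bare. Let $\mathcal C$ be a list of cycles of $H$ given by Theorem~\ref{thm:cdc}. At a vertex of degree $3$, each of the three pairs of edges is used by exactly one member of $\mathcal C$. At a vertex of degree $2$, the only pair is used by two members. We can therefore partition $E(\Lambda(H))$ into cycles $\widehat C$, one for each member $C$ of $\mathcal C$, so that $\widehat C$ has vertex set $E(C)$ and has one edge in $T_v$ for each $v\in V(C)$.

Form a graph $\Gamma$ whose vertices are the members of $\mathcal C$. For each vertex $w$ of degree $2$ in $H$, it has an edge joining the two members through $w$. Two members of $\mathcal C$ with a common vertex have a common edge. That edge has an end of degree $2$, so the two members are adjacent in $\Gamma$. Since $H$ is connected, so is $\Gamma$.

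As $\abs\Sigma$ is even, $\widehat C$ is odd for an even number of members $C$. Choose a set $J\subseteq E(\Gamma)$ that has odd degree exactly at these members. Switch at $T_w$ for every $w$ that corresponds to an edge of $J$. By Claim~\ref{cl:odd}, all cycles become even, a contradiction.

\medskip\noindent
\textbf{Case 2.} Every edge is bare. Then $H$ is cubic, it is $3$-edge-connected by Claim~\ref{cl:cut}, and every $T_v$ is odd by Claim~\ref{cl:bare}. Take $C$, $e_1,e_2,e_3$, $H_2$ and $H_3$ from Lemma~\ref{lem:cycle}. Both $H_2$ and $H_3$ are frames with fewer edges than $H$.

For $v\in V(C)$, let $f_v$ be the edge at $v$ that is not in $C$. These edges are distinct because $C$ is induced. The two edges of $C$ at $v$ are vertices of the triangle $T_v$, in which they are joined by a \emph{short} path of length $1$ and by a \emph{long} path through $f_v$. For $j\in\{2,3\}$, let $X_j$ be the cycle of $\Lambda(H)$ formed by taking, for each $v\in V(C)$, the short path if $f_v\in\{e_1,\dots,e_j\}$ and the long path otherwise. The symmetric difference of $X_2$ and $X_3$ is one of the odd triangles $T_v$. So we can choose $j$ such that $X_j$ is even.

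Delete $E(X_j)$ from $\Lambda(H)$. What remains of $\bigcup_{v\in V(C)}T_v$ is a single cycle with vertex set $E(C)\cup\{e_1,\dots,e_j\}$. The triangles $T_v$ with $v\notin V(C)$ are untouched. The vertices that now have degree $2$ are the members of $E(C)$ and of $\delta(V(C))\setminus\{e_1,\dots,e_j\}$. Consequently the remaining graph is a subdivision of $\Lambda(H_j)$. It has an even number of odd edges, so it is decomposable by minimality. Adding $X_j$ gives the final contradiction.
\end{proof}

\begin{THM}\label{thm:four}
Let $G$ be a $2$-connected $4$-regular graph whose edges can be partitioned into cycles of length at most $3$. Then $G$ is strongly even-cycle decomposable.
\end{THM}
\begin{proof}
Let $H$ have one vertex for each cycle of the partition. For each $x\in V(G)$, give $H$ an edge joining the two cycles through $x$. Then $H$ is connected and has maximum degree at most $3$, and a bridge of $H$ would be a cut vertex of $G$. So $H$ is a frame with $G=\Lambda(H)$, and Theorem~\ref{thm:frame} applies.
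\end{proof}

\begin{COR}\label{cor:line}
The line graph of every $2$-connected cubic graph is strongly even-cycle decomposable. In particular, it has an even-cycle decomposition.
\end{COR}
\begin{proof}
A $2$-connected cubic graph $H$ is a frame, and its line graph is $\Lambda(H)$. The line graph has $3\abs{V(H)}$ edges, which is an even number.
\end{proof}

To see that Theorem~\ref{thm:four} implies Theorem~\ref{thm:cdc}, recall that the latter reduces to $2$-connected cubic graphs. Given such a graph, form a frame $H$ by subdividing each edge once or twice, using an even number of new vertices. Sign $\Lambda(H)$ so that $T_v$ is odd exactly when $v$ is new. A partition into even cycles cannot have any of these odd $2$-cycles as a member. Hence, at each vertex $uv$ of $\Lambda(H)$, both of its cycles pass from $T_u$ to $T_v$. They therefore trace cycles of $H$ that cover every edge twice.

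\section{Sparse joins}\label{sec:sparse}
\begin{THM}\label{thm:sparse}
Let $G$ be an Eulerian graph and let $(V_1,V_2,V_3)$ be a partition of $V(G)$ into non-empty sets. Suppose that, for each $i$, the graph $G[V_i]$ is $104$-edge-connected and every vertex outside $V_i$ has at least $104$ edges to $V_i$. Then $G$ is strongly even-cycle decomposable.
\end{THM}
\begin{proof}
Let $\Sigma\subseteq E(G)$ have even size. By Lemma~\ref{lem:trees}, we may re-sign so that each $G[V_i]$ has $26$ edge-disjoint spanning trees consisting of even edges. Fix these trees. Each will be used at most once. An edge is \emph{crossing} if its ends lie in different parts, and \emph{bad} if it is odd and not crossing.

Orient each of the three bipartite graphs of crossing edges so that the indegree and outdegree of each vertex differ by at most one. A vertex \emph{owns} the edges directed away from it. Thus each vertex owns at least $52$ edges to each of the other two parts.

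We delete the edges of even cycles in three steps. At every moment the remaining graph is Eulerian and has an even number of odd edges. It suffices to reach a balanced graph.

\medskip\noindent
\textbf{Step 1.} \emph{Deleting all but at most $12$ bad edges.}
Delete even cycles consisting of bad edges for as long as possible. Among three internally disjoint paths with the same ends, two form an even cycle. So no two cycles of bad edges now share an edge. By setting aside one edge from each cycle, we split the bad edges in each $V_i$ into two forests.

We treat the six forests in turn. Let $F$ be one of them, lying in $V_i$, and let $V_j$ and $V_k$ be the other parts. Partition $V_i$ into sets $A$ and $B$ so that every edge of $F$ joins $A$ to $B$. For each vertex of $A$, choose two remaining edges to $V_j$ that it owns and that have the same parity. For each vertex of $B$, choose two such edges to $V_k$. Temporarily re-sign at a subset of $V_i$ so that all chosen edges are even.

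Attaching the chosen edges to two unused trees in $V_j$ and two unused trees in $V_k$ gives two edge-disjoint trees on $V_j\cup A$ and two on $V_k\cup B$, all consisting of even edges. Split $F$ into its odd edges and its even edges with respect to the temporary signs, and omit at most one edge from each class to make its size even. Apply Lemma~\ref{lem:route} to each class with its own pair of trees, and delete the resulting even cycles. Then restore the signs. At most two edges of $F$ remain.

After this step at most $12$ bad edges remain. We have used $8$ trees in each part, and each vertex has lost at most $4$ of the edges that it owns.

\medskip\noindent
\textbf{Step 2.} \emph{Deleting the last bad edges.}
We proceed in rounds. Each round either finishes the proof or deletes one even cycle containing a bad edge, and it uses one tree in each part. So there are at most $12$ rounds. Since $4+2\cdot12<52$, every vertex keeps an edge to each of the other two parts throughout.

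In a round, let $R$ consist of all remaining crossing edges and one unused tree in each part. Then $R$ is $2$-connected. Indeed, after the deletion of any vertex, two of the trees are intact, they are joined by an edge, and every other vertex has an edge to them.

Suppose that $R$ contains an odd cycle $Z$, and let $e=uv$ be a bad edge. By Menger's theorem, $R$ has two disjoint paths from $\{u,v\}$ to $Z$. Hence $R$ contains $u$-$v$ paths of both parities. One of them forms an even cycle with $e$, and we delete this cycle.

Suppose instead that $R$ is balanced. Temporarily re-sign at a set $X$ so that $R$ has no odd edges. As the three trees had no odd edges before, $X$ is a union of parts. So all edges that are not bad are now even. If the bad edges are even too, then the remaining graph is balanced and the proof is complete. Otherwise there are at least two odd edges $e$ and $f$, and both are bad. The $2$-connected graph $R+e+f$ has a cycle through $e$ and $f$. This cycle is even. We delete it and restore the signs.

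\medskip\noindent
\textbf{Step 3.} \emph{Deleting the crossing edges.}
No bad edges remain, and each part has at least $26-8-12=6$ unused trees. Let $Q$ be the signed graph on three vertices obtained from the remaining crossing edges by identifying each part to a vertex. It is Eulerian, its vertices are pairwise adjacent, and it has an even number of odd edges. Partition $E(Q)$ as in Lemma~\ref{lem:three}.

Sort the edges of the $2$-cycles into six classes, according to their parity and the pair of parts that they join. Each class has even size. Using Lemma~\ref{lem:route} with an unused tree in each of its two parts, we delete it by deleting even cycles. This takes four trees in each part. Each of the at most two triangles of the partition extends to an even cycle of $G$ by adding a path, possibly trivial, from an unused tree in each part. We delete these cycles as well. No odd edges remain, so the proof is complete.
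\end{proof}

\section{Highly connected graphs}\label{sec:conn}
To find the partition required by Theorem~\ref{thm:sparse}, we use the following result on vertex sampling.

\begin{THM}[Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK}]\label{thm:sample}
There are constants $\beta,\gamma>0$ with the following property. Let $G$ be a $k$-connected graph with $n$ vertices, and let $S$ contain each vertex independently with probability $p\ge\beta\sqrt{(\log n)/k}$. Then $G[S]$ has connectivity at least $\gamma kp^2$ with probability tending to $1$ as $n\to\infty$.
\end{THM}

\begin{COR}\label{cor:conn}
There is a constant $c$ such that every Eulerian graph with $n\ge 2$ vertices and connectivity at least $c\log n$ is strongly even-cycle decomposable.
\end{COR}
\begin{proof}
Let $G$ be such a graph and let $k$ be its connectivity. Since $n>k\ge c\log n$, taking $c$ large makes both $k$ and $n$ large. Place each vertex independently and uniformly in one of $V_1,V_2,V_3$. By Theorem~\ref{thm:sample} with $p=1/3$, with probability greater than $1/2$ all three graphs $G[V_i]$ are $104$-connected, and hence $104$-edge-connected.

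By the Chernoff bound, a given vertex has fewer than $k/6$ neighbours in a given part with probability at most $e^{-k/24}$. For large $c$ we have $3ne^{-k/24}<1/2$ and $k/6\ge104$. So some partition satisfies the hypotheses of Theorem~\ref{thm:sparse}.
\end{proof}

Theorem~\ref{thm:sparse} alone cannot give a bound of smaller order. For even $k\ge4$, take a set $W$ of $3k$ vertices. For each $k$-subset of $W$, add two vertices adjacent to exactly that subset. The resulting graph is Eulerian and $k$-connected, and it has $2^{O(k)}$ vertices. In every partition into three parts, one part contains $k$ vertices of $W$, and so some vertex has all its neighbours in that part. Removing the logarithm from Corollary~\ref{cor:conn} would therefore require a different argument.

\begin{thebibliography}{99}

\bibitem{CGGHK}
K.~Censor-Hillel, M.~Ghaffari, G.~Giakkoupis, B.~Haeupler and F.~Kuhn, Tight bounds on vertex connectivity under sampling, \emph{ACM Trans. Algorithms} 13 (2017), Article 19.

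\bibitem{DM}
A.~Diko and J.~Maz\'ak, Even cycle decompositions of small regular graphs, arXiv:2611.41240, 2026.

\bibitem{Geelen}
J.~Geelen, OpenAI's proof of the cycle double cover theorem, arXiv:2607.15399, 2026.

\bibitem{HKOV}
T.~Huynh, A.~D.~King, S.~Oum and M.~Verdian-Rizi, Strongly even-cycle decomposable graphs, \emph{J. Graph Theory} 84 (2017), 158--175.

\bibitem{HOV}
T.~Huynh, S.~Oum and M.~Verdian-Rizi, Even-cycle decompositions of graphs with no odd-$K_4$-minor, arXiv:1211.1868.

\bibitem{LWCY}
W.~Liu, J.~Wang, Q.~Cui and Y.~Yang, Strongly even cycle decomposable $4$-regular line graphs, \emph{European J. Combin.} 94 (2021), 103315.

\bibitem{LYC}
W.~Liu, H.~You and Q.~Cui, On even cycle decompositions of line graphs of cubic graphs, \emph{Discrete Math.} 343 (2020), 111904.

\bibitem{MM}
E.~M\'a\v{c}ajov\'a and J.~Maz\'ak, On even cycle decompositions of $4$-regular line graphs, \emph{Discrete Math.} 313 (2013), 1697--1699.

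\bibitem{Markstrom}
K.~Markstr\"om, Even cycle decompositions of $4$-regular graphs and line graphs, \emph{Discrete Math.} 312 (2012), 2676--2681.

\bibitem{NW}
C.~St.~J.~A.~Nash-Williams, Edge-disjoint spanning trees of finite graphs, \emph{J. London Math. Soc.} 36 (1961), 445--450.

\bibitem{OpenAI}
OpenAI, A proof of the cycle double cover conjecture, preprint, July 2026.

\bibitem{Oum}
S.~Oum, A proof of the cycle double cover conjecture by OpenAI: an exposition, arXiv:2607.16356, 2026.

\bibitem{Rizzi}
R.~Rizzi, On $4$-connected graphs without even cycle decompositions, \emph{Discrete Math.} 234 (2001), 181--186.

\bibitem{Seymour}
P.~D.~Seymour, Even circuits in planar graphs, \emph{J. Combin. Theory Ser. B} 31 (1981), 327--338.

\bibitem{Tutte}
W.~T.~Tutte, On the problem of decomposing a graph into $n$ connected factors, \emph{J. London Math. Soc.} 36 (1961), 221--230.

\bibitem{Zhang}
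C.-Q.~Zhang, On even circuit decompositions of Eulerian graphs, \emph{J. Graph Theory} 18 (1994), 51--57.

\end{thebibliography}
\end{document}
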